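\documentclass{amsart}

\usepackage{amsmath, amssymb, enumerate}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\RR{\mathbb R}
\def\QQ{\mathbb Q}
\def\ZZ{\mathbb Z}
\def\TT{\mathbb T}
\def\e{\mathrm e}
\def\ind{\operatorname{ind}}
\def\supp{\operatorname{supp}}

\begin{document}

\title[Odd distances in $\ell_p$-planes]{The odd distance problem for $\ell_p$-planes with rational exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Rosenfeld's odd distance problem is solved for the $\ell_p$-norm, for every rational $p>1$: any finite colouring of the plane has two points of the same colour whose $\ell_p$-distance is an odd integer.
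No measurability is assumed.
In fact, a single colour class realises all integer distances outside a set of Banach density zero, almost all prime distances, and almost all values of any nonconstant integer polynomial.
The main step is the construction of probability measures on the curve $|x|^p+|y|^p=1$ that give arbitrarily small mass to every coset, not containing the origin, of every subgroup of $\RR^2$.
\end{abstract}

\maketitle

\section{Introduction}

\noindent
The {\em odd distance graph} of a normed plane has the points of the plane as its vertices, two of them being adjacent when their distance is an odd integer.
Rosenfeld asked whether, for the Euclidean norm, this graph can be coloured with finitely many colours; see~\cite{rosenfeld}.
For measurable colourings such questions are well understood.
A measurable set of positive upper density realises all large distances, by a theorem of Furstenberg, Katznelson and Weiss~\cite{fkw}, and Kolountzakis~\cite{kolountzakis} showed that this remains true for every norm whose unit ball is not a polygon.
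The subject of this paper is arbitrary colourings, and the norms
$$\|(x,y)\|_p=(|x|^p+|y|^p)^{1/p}.$$

Rosenfeld's question was answered by Davies~\cite{davies}: the Euclidean odd distance graph has infinite chromatic number.
Davies, McCarty and Pilipczuk~\cite{dmp} then proved the same for prime and for polynomial distances.
Without measurability, however, the answer is not decided by curvature.
Finitely many colours suffice for $p=1$ and $p=\infty$ (see~\cite{gks}), but they also suffice for a Baire-typical norm, which is strictly convex: Alon, Buci\'c and Sauermann~\cite{abs} showed that four colours are then enough.
Adiprasito and Buci\'c~\cite{ab} have recently found that the $\ell_p$-planes contain more unit distances than typical planes do.
As far as I know, the odd distance problem had not been decided for any $p$ other than $1$, $2$ and $\infty$.

The existing methods use features that the $\ell_p$-planes lack.
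The arguments of~\cite{davies} and~\cite{dmp} draw on the abundance of rational points on conics.
The recent theorems that pass from arbitrary colourings to measurable ones use either the arithmetic of quadratic forms~\cite{davies26} or a large amenable group of isometries~\cite{openai, voronov}.
For $p\neq2$ the $\ell_p$-plane has only eight linear isometries, and for integers $p\geq4$ its unit circle has only finitely many points over any number field.

I will show that the odd distance graph nevertheless has infinite chromatic number whenever $p>1$ is rational.
In more detail, the following are proved for all such $p$:
\begin{enumerate}
\item
for each $\varepsilon>0$, the unit circle carries a finitely supported probability measure giving mass at most $\varepsilon$ to every coset $z+G$, where $G$ is a subgroup of $\RR^2$ and $z\notin G$ (Theorem~\ref{cosets});
\item
a subset of $\RR^2$ on which some invariant mean is positive realises almost all distances from any suitably equidistributed sequence of integers (Theorem~\ref{density}); and,
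\item
in every finite colouring of $\RR^2$, one colour class realises almost all integer distances, almost all prime distances, and almost all polynomial distances (Corollary~\ref{colour}).
\end{enumerate}
For $p=2$ this gives another proof of the main theorems of~\cite{davies} and~\cite{dmp}.

Most of the work goes into~(1).
Write $p=a/b$.
Each solution in positive integers of $um^a+v=n^a$ gives a point of the unit circle whose co-ordinates are rational multiples of $u^{1/p}$ and $v^{1/p}$.
Viewing this point as an edge from $u$ to $v$, and sorting the edges by the $q$-adic size of $n$ for a prime $q$, we get many quasirandom bipartite graphs on one vertex set.
If a $\QQ$-linear functional takes a $q$-adic unit value at an edge, then the pair $(u,v)$ determines the size of $n$ up to three possibilities.
Quasirandomness converts this into the statement that such edges are rare.

Several of the tools are borrowed.
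The use of valuations in colouring problems goes back to Woodall~\cite{woodall}.
The weighted powers of Section~\ref{powers} are an instance of Green's $W$-trick~\cite{green}, in the form used for squares by Browning and Prendiville~\cite{bp}.
The passage from~(1) to~(2) is a spectral argument in the tradition of~\cite{fkw}; spectral methods were applied to odd distances by Steinhardt~\cite{steinhardt} and Davies~\cite{davies}.

Two problems are left open.
The rationality of $p$ is used in an essential way, and I do not know the answer for any irrational exponent.
Also, the argument averages over many distances, so it gives no new bound for the chromatic number of the unit distance graph.

\bigskip
\section{Graded sets}
\label{graded}

\noindent
The purpose of this section is to replace cosets by $\QQ$-linear functionals, which are easier to compute with.

Throughout the paper $p=a/b$, where $a>b\geq1$ are fixed integers, and
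$$S:=\{z\in\RR^2:\|z\|_p=1\}.$$
We treat $\RR^2$ as an abstract group, so that no continuity is asked of homomorphisms.
The letter $q$ denotes a prime, and $\ZZ_q\subseteq\QQ_q$ are the $q$-adic integers and numbers, with absolute value $|\cdot|_q$.
We write $\TT=\RR/\ZZ$, $\e(\theta)=\exp(2\pi i\theta)$, and $\|\theta\|$ for the distance from $\theta$ to the nearest integer.

\begin{definition}
Suppose $E\subseteq\RR^2$ is finite.
The {\em index} of $E$, denoted by $\ind(E)$, is the nonnegative generator of the ideal
$$\Big\{\sum_{z\in E}c_z\ :\ c_z\in\ZZ\text{ and }\sum_{z\in E}c_zz=0\Big\}$$
of $\ZZ$.
We say that $E$ is {\em $q$-graded} if $q$ divides $\ind(E)$.
\end{definition}

So a set of index $0$ is $q$-graded for every $q$, and subsets of $q$-graded sets are $q$-graded.
A set is $2$-graded exactly when the Cayley graph it generates is bipartite.
For a typical planar norm, every finite set of unit vectors is a union of two $2$-graded sets, and this is the source of the four-colourings in~\cite{abs}.

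\begin{lemma}
\label{functional}
Suppose $E\subseteq\RR^2$ is finite.
\begin{enumerate}[(a)]
\item
If $E\subseteq z_0+G$, where $G$ is a subgroup of $\RR^2$ and $z_0\notin G$, then $E$ is $q$-graded for some prime $q$.
\item
If $E$ is $q$-graded then there is a $\QQ$-linear map $F:\RR^2\to\QQ$ with $|F(z)|_q=1$ for all $z\in E$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Reducing a relation modulo $G$ shows that $\ind(E)z_0\in G$.
So $\ind(E)\neq1$, and some prime divides it.

(b) By assumption, sending each $z\in E$ to $1$ defines a homomorphism from the group generated by $E$ to $\ZZ/q\ZZ$.
That group is finitely generated and torsion-free, hence free, so the homomorphism lifts to one with values in $\ZZ$.
Extend the lift $\QQ$-linearly to $\RR^2$.
\end{proof}

\bigskip
\section{Polynomial values with weights}
\label{powers}

\noindent
We will need the $a$th powers in a well-chosen progression to be evenly spread, both $q$-adically and in the sense of Fourier analysis.
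The first is elementary.

\begin{lemma}
\label{isometry}
Suppose $P(t)=c_1t+\cdots+c_dt^d\in\ZZ[t]$, and that $q$ divides $c_2,\dots,c_d$ but not $c_1$.
Then $P$ is a bijective isometry of $\ZZ_q$.
If this hypothesis holds for every prime factor $q$ of a positive integer $k$, then $P$ permutes the residues modulo $k$.
\end{lemma}

\begin{proof}
For $t,t'\in\ZZ_q$, the difference $P(t)-P(t')$ is $t-t'$ times an element of $c_1+q\ZZ_q$, which is a unit.
So $P$ is an isometry.
It is therefore injective, hence bijective, modulo each power of $q$, and so it maps $\ZZ_q$ onto itself by compactness.
The last assertion follows by the Chinese remainder theorem.
\end{proof}

For the second we use the following form of Weyl's theorem.
It is~\cite[Proposition~4.3]{gt}, where the polynomial is expanded in binomial coefficients; multiplying $k$ by $d!$ gives the version with monomials.

\begin{fact}
\label{weyl}
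Given $d\geq1$ and $\delta>0$ there is $C\geq1$ with the following property.
If $\theta_1,\dots,\theta_d$ are real, $T$ is a positive integer, and
$$\Big|\sum_{t=1}^T\e(\theta_1t+\cdots+\theta_dt^d)\Big|\geq\delta T,$$
then there is a positive integer $k\leq C$ such that $\|k\theta_i\|\leq CT^{-i}$ for $i=1,\dots,d$.
\end{fact}

\begin{definition}
Suppose $P(t)=c_1t+\cdots+c_at^a$ has positive integer coefficients.
The function $\nu_P$ on the positive integers is given by
$$\nu_P(P(t)):=P(t)-P(t-1)\qquad\text{for } t=1,2,\dots,$$
and $\nu_P(s):=0$ for all other $s$.
\end{definition}

\begin{proposition}
\label{uniform}
Given $\eta>0$ there is $C=C(a,\eta)$ with the following property.
Suppose $P(t)=c_1t+\cdots+c_at^a$ has positive integer coefficients, $c_1$ and $c_a$ are coprime, and every prime $q\leq C$ divides $c_2,\dots,c_a$.
Then, for all sufficiently large integers $Z$,
$$\sup_{\theta\in\TT}\Big|\sum_{s=1}^Z(\nu_P(s)-1)\e(\theta s)\Big|\leq\eta Z.$$
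\end{proposition}

\begin{proof}
Let $C$ be given by Fact~\ref{weyl} for $d=a$ and $\delta=\eta/(4a)$.
Implied constants below may depend on $P$ and $\eta$, but not on $\theta$ or $Z$.
Let $T$ be the largest integer with $P(T)\leq Z$, so that $Z=O(T^a)$, and put $\Delta(t):=P(t)-P(t-1)$.
Then $\Delta$ is positive and increasing, and $\Delta(T)\leq P'(T)\leq aZ/T$.
The sum to be estimated is $\Sigma-\Sigma'$, where
$$\Sigma:=\sum_{t=1}^T\Delta(t)\e(\theta P(t))\qquad\text{and}\qquad\Sigma':=\sum_{s=1}^Z\e(\theta s).$$
We may assume that one of $|\Sigma|$ and $|\Sigma'|$ exceeds $\eta Z/2$.

I claim that $\|k\theta\|=O(1/Z)$ for some positive integer $k\leq C$.
If $|\Sigma'|>\eta Z/2$ then this holds with $k=1$, by summing the geometric series.
Suppose $|\Sigma|>\eta Z/2$.
Partial summation gives
$$|\Sigma|\leq 2\Delta(T)\max_{T'\leq T}\Big|\sum_{t=1}^{T'}\e(\theta P(t))\Big|.$$
So for some $T'\leq T$ the inner sum has absolute value at least $\delta T$, and in particular $T'\geq\delta T$.
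By Fact~\ref{weyl} there is $k\leq C$ with $\|kc_i\theta\|=O(T^{-i})$ for all $i$.
As $c_1$ and $c_a$ are coprime, $\|k\theta\|=O(1/T)$.
For large $Z$ this is less than $1/(2c_a)$, and then
$$\|k\theta\|=\|kc_a\theta\|/c_a=O(T^{-a})=O(1/Z),$$
proving the claim.

Replacing $k$ by a divisor, we can write $\theta=h/k+\beta$ with $h$ coprime to $k$ and $\beta=O(1/Z)$.
For every $Z'\leq Z$ we have
\begin{equation}
\label{major}
\sum_{s=1}^{Z'}(\nu_P(s)-1)\e(hs/k)=O(T^{a-1}).
\end{equation}
Indeed, if $k=1$ then the sum of the $\nu_P(s)$ telescopes, and differs from $Z'$ by at most $\Delta(T+1)$.
If $k>1$ then each prime factor of $k$ divides $c_2,\dots,c_a$, and hence does not divide $c_1$ (recall that $a\geq2$).
So $P$ permutes the residues modulo $k$, by Lemma~\ref{isometry}.
The partial sums of $\e(hP(t)/k)$, like those of $\e(hs/k)$, are then bounded by $k$, and~(\ref{major}) follows by partial summation against $\Delta$.

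Finally, $\e(\beta s)$ has total variation $O(1)$ on $[1,Z]$.
One more partial summation therefore gives $\Sigma-\Sigma'=O(T^{a-1})$, which is at most $\eta Z$ in absolute value once $Z$ is large.
\end{proof}

\bigskip
\section{Points on the unit circle}
\label{points}

\noindent
Here we build the finite subsets of $S$ on which our measures will live.
The construction depends on a finite set of primes $\Pi$ and an integer $J\geq2$, both fixed for the whole section.
It produces $J$ weighted bipartite graphs on a common vertex set, with a point of $S$ attached to each edge.

Let
$$R:=\Big(ab\prod_{q\in\Pi}q\Big)^2.$$
So $R\geq4$, and every prime factor of $R$ divides both $R/a$ and $R/b$.

\begin{lemma}
\label{roots}
Let $k$ be $a$ or $b$.
\begin{enumerate}[(a)]
\item
If $q$ divides $R$ then $\gamma\mapsto\gamma^k$ is a bijection from $1+R\ZZ_q$ to $1+kR\ZZ_q$ that multiplies all distances by $|k|_q$.
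\item
For $i\geq1$, as $m$ runs through the integers in $[1,R^{i+1}]$ that are $1$ modulo $R$, the power $m^k$ runs exactly once through the residues modulo $kR^{i+1}$ that are $1$ modulo $kR$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $(1+Rt)^k=1+kR\,P(t)$, where
$$P(t)=t+\sum_{l=2}^k\binom kl\frac{R^{l-1}}{k}t^l.$$
Lemma~\ref{isometry} applies to $P$ at every prime factor of $R$, and gives both parts.
\end{proof}

The remaining parameters are chosen in the following order.
Put
$$M:=R^{aJ+1}\qquad\text{and}\qquad\eta:=\frac1{JM^{a+1}}.$$
Let $W$ be the product of the primes $q\leq C(a,\eta)$ that do not divide $R$, where $C(a,\eta)$ comes from Proposition~\ref{uniform}.
For $j=1,\dots,J$, let $K_j:=aR^{aj+1}$, and choose a positive integer $r_j$ with
$$r_j\equiv1\pmod R\qquad\text{and}\qquad R^jr_j\equiv1\pmod W.$$
Define
$$n_j(t):=R^j(r_j+RWt)\qquad\text{and}\qquad P_j(t):=\frac{(r_j+RWt)^a-r_j^a}{aRW},$$
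so that
\begin{equation}
\label{power}
n_j(t)^a=n_j(0)^a+K_jW\,P_j(t).
\end{equation}
The linear coefficient of $P_j$ is $r_j^{a-1}$, which is coprime to $RW$.
For $2\leq l\leq a$, the coefficient of $t^l$ is $\binom al r_j^{a-l}(RW)^{l-1}/a$, an integer divisible by every prime factor of $RW$.
The leading coefficient has no other prime factors.
So each $P_j$ satisfies the hypotheses of Proposition~\ref{uniform}.
Moreover, as $r_j^a\equiv1\pmod{aR}$,
\begin{equation}
\label{base}
n_j(0)^a\equiv R^{aj}\pmod{K_j}\qquad\text{and}\qquad n_j(0)^a\equiv1\pmod W.
\end{equation}

Lastly, choose a positive integer $H$, and put $N:=aRWH$ and $Z:=M^aH$.
We take $H$ so large that, for each $j$, we have $N\geq n_j(0)^a$ and the conclusion of Proposition~\ref{uniform} holds for $P_j$ and $Z$.
The two vertex sets are
\begin{eqnarray*}
U&:=&\{u\in\ZZ:N<u\leq2N,\ u\equiv1\bmod aR,\ u\equiv0\bmod W\},\\
V&:=&\{v\in\ZZ:N<v\leq2N,\ v\equiv-1\bmod aR,\ v\equiv1\bmod W\}.
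\end{eqnarray*}
Each has $H$ elements, and neither depends on $j$.
Let $\mathcal M_j$ be the set of integers in $[1,R^{aj+1}]$ that are $1$ modulo $R$.
It is contained in $[1,M]$.

\begin{lemma}
\label{multiplier}
For each $j$ and each $(u,v)\in U\times V$ there is exactly one $m\in\mathcal M_j$ for which
$$s:=\frac{um^a+v-n_j(0)^a}{K_jW}$$
is an integer.
For this $m$ we have $1\leq s\leq Z$.
\end{lemma}

\begin{proof}
By~(\ref{base}), the numerator is always divisible by $W$, which is coprime to $K_j$.
It is divisible by $K_j$ if and only if
$$m^a\equiv u^{-1}(R^{aj}-v)\pmod{K_j}.$$
Here $u$ is invertible because it is $1$ modulo $aR$.
Since $aR$ divides $R^2$, and hence $R^{aj}$, the right-hand side is $1$ modulo $aR$.
So Lemma~\ref{roots}(b) gives a unique solution $m\in\mathcal M_j$.
We have $s\geq1$ because $v>N\geq n_j(0)^a$, and $s\leq4NM^a/(K_jW)\leq Z$ because $K_j\geq4aR$.
\end{proof}

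With $m$ and $s$ as in the lemma, we give the pair $(u,v)$ the {\em weight}
$$w_j(u,v):=\nu_{P_j}(s).$$
Suppose this weight is positive.
Then $s=P_j(t)$ for a unique positive integer $t$, and by~(\ref{power}) the integer $n:=n_j(t)$ satisfies
\begin{equation}
\label{fermat}
um^a+v=n^a.
\end{equation}
In that case we define
\begin{equation}
\label{point}
z_j(u,v):=\Big(\frac{m^b}{n^b}\,u^{1/p},\ \frac1{n^b}\,v^{1/p}\Big).
\end{equation}
As $bp=a$, equation~(\ref{fermat}) says precisely that $z_j(u,v)\in S$.

Most pairs have weight zero.
Nevertheless, $w_j$ is close to the constant function $1$ when tested against sets of the following kind.

\begin{definition}
A {\em block set} is a subset of $U\times V$ of the form $\bigcup_iU_i\times V_i$, where the $U_i\subseteq U$ are pairwise disjoint and so are the $V_i\subseteq V$.
\end{definition}

For $B\subseteq U\times V$ we write $w_j(B)$ for the sum of $w_j$ over $B$.

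\begin{proposition}
\label{mixing}
If $B$ is a block set then $\big|w_j(B)-|B|\big|\leq H^2/J$, for each $j=1,\dots,J$.
\end{proposition}

\begin{proof}
Define $h:\ZZ\to\RR$ by
$$h\big(n_j(0)^a+K_jWs\big):=\nu_{P_j}(s)-1\qquad\text{for } s=1,\dots,Z,$$
and let $h$ vanish elsewhere.
By the choice of $H$, the function $\hat h(\theta):=\sum_kh(k)\e(k\theta)$ is bounded in absolute value by $\eta Z$.

Consider first a rectangle $U'\times V'$.
By Lemma~\ref{multiplier},
\begin{eqnarray*}
w_j(U'\times V')-|U'||V'|
&=&\sum_{m\in\mathcal M_j}\ \sum_{u\in U',\,v\in V'}h(um^a+v)\\
&=&\sum_{m\in\mathcal M_j}\int_\TT\hat h(\theta)\sum_{u\in U'}\e(-um^a\theta)\sum_{v\in V'}\e(-v\theta)\,d\theta.
\end{eqnarray*}
By Cauchy--Schwarz and Parseval, each integral is at most $\eta Z\sqrt{|U'||V'|}$ in absolute value.
There are at most $M$ of them, and $M\eta Z=H/J$.
Hence
$$\big|w_j(U'\times V')-|U'||V'|\big|\leq\frac HJ\sqrt{|U'||V'|}.$$
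Now add these inequalities over the rectangles $U_i\times V_i$ of $B$.
By disjointness and Cauchy--Schwarz, $\sum_i\sqrt{|U_i||V_i|}\leq H$.
\end{proof}

\bigskip
\section{Cosets and the unit circle}
\label{sec:cosets}

\noindent
We can now show that graded sets occupy little of the circle.
We begin with finitely many primes at a time.

\begin{proposition}
\label{finite}
Suppose $\Pi$ is a finite set of primes and $\varepsilon>0$.
There is a finitely supported probability measure $\mu$ on $S$ such that $\mu(E)\leq\varepsilon$ whenever $E$ is a finite set that is $q$-graded for some $q\in\Pi$.
\end{proposition}

\begin{proof}
Choose $J\geq2$ with $8/(J-1)\leq\varepsilon$, and carry out the construction of Section~\ref{points}.
Place mass $w_j(u,v)$ at $z_j(u,v)$ for every triple $(j,u,v)$ of positive weight, adding the masses if points coincide.
Proposition~\ref{mixing}, applied to $U\times V$, shows that the total mass is at least $(J-1)H^2$.
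Let $\mu$ be the normalisation of this measure.

Fix $q\in\Pi$ and a $\QQ$-linear map $F:\RR^2\to\QQ$.
By Lemma~\ref{functional}(b), it is enough to show that the triples with $|F(z_j(u,v))|_q=1$ have total weight at most $8H^2$.

By Lemma~\ref{roots}(a), for $u\in U$ and $v\in V$ there are $\alpha_u,\beta_v\in1+R\ZZ_q$ with $\alpha_u^a=u$ and $\beta_v^a=-v$.
Attach to the vertices the $q$-adic numbers
$$f_u:=\alpha_u^{-b}F(u^{1/p},0)\qquad\text{and}\qquad g_v:=-\beta_v^{-b}F(0,v^{1/p}).$$
Note that they do not depend on $j$.
Put $\rho:=|R|_q<1$ and $\kappa:=|b/a|_q$.

Suppose $w_j(u,v)>0$, and let $m$ and $n$ be as in~(\ref{fermat}).
Then $|n|_q=\rho^j$, by the definition of $n_j(t)$.
Both $\alpha_um$ and $\beta_v$ lie in $1+R\ZZ_q$, and~(\ref{fermat}) reads
$$(\alpha_um)^a-\beta_v^a=n^a.$$
Applying Lemma~\ref{roots}(a) first with $k=a$ and then with $k=b$, we get
$$\big|(\alpha_um)^b-\beta_v^b\big|_q=\kappa\rho^{aj}.$$
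On the other hand, by~(\ref{point}) and $\QQ$-linearity,
\begin{eqnarray*}
n^bF(z_j(u,v))
&=&f_u(\alpha_um)^b-g_v\beta_v^b\\
&=&(f_u-g_v)\beta_v^b+f_u\big((\alpha_um)^b-\beta_v^b\big).
\end{eqnarray*}
The two summands in the last line have absolute values $|f_u-g_v|_q$ and $\kappa\rho^{aj}|f_u|_q$.
If $|F(z_j(u,v))|_q=1$ then their sum has absolute value $\rho^{bj}$.
By the ultrametric inequality, either one of the summands has absolute value $\rho^{bj}$, or the two have the same nonzero absolute value.
That is, $(u,v)$ lies in one of the following subsets of $U\times V$:
\begin{eqnarray*}
B_j^1&:=&\{(u,v):|f_u-g_v|_q=\rho^{bj}\},\\
B_j^2&:=&\{(u,v):\kappa|f_u|_q=\rho^{(b-a)j}\},\\
B_j^3&:=&\{(u,v):f_u\neq0\text{ and }|g_v/f_u-1|_q=\kappa\rho^{aj}\}.
\end{eqnarray*}
For fixed $i$, the sets $B_1^i,\dots,B_J^i$ are pairwise disjoint, because $b$, $b-a$ and $a$ are all nonzero.
Hence
\begin{equation}
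\label{disjoint}
\sum_{j=1}^J\big(|B_j^1|+|B_j^2|+|B_j^3|\big)\leq3H^2.
\end{equation}

It remains to pass from cardinalities to weights.
The set $B_j^2$ is a rectangle, and so a block set.
Each of the conditions
$$|f_u-g_v|_q\leq\rho^{bj}\qquad\text{and}\qquad|f_u-g_v|_q<\rho^{bj}$$
says that $f_u$ and $g_v$ lie in the same coset of a certain additive subgroup of $\QQ_q$.
So each defines a block set, with one rectangle for each coset, and $B_j^1$ is the difference of these two nested block sets.
Similarly, as $\kappa\rho^{aj}\leq|R/a|_q<1$, each of the conditions
$$|g_v/f_u-1|_q\leq\kappa\rho^{aj}\qquad\text{and}\qquad|g_v/f_u-1|_q<\kappa\rho^{aj}$$
says that $f_u$ and $g_v$ are nonzero and lie in the same coset of a certain subgroup of $\QQ_q^\times$.
So $B_j^3$ is also the difference of two nested block sets.
Five applications of Proposition~\ref{mixing} now give
$$w_j(B_j^1)+w_j(B_j^2)+w_j(B_j^3)\leq|B_j^1|+|B_j^2|+|B_j^3|+5H^2/J.$$
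Summing over $j$ and using~(\ref{disjoint}), we obtain the bound $8H^2$.
\end{proof}

Each of these measures can fail at only finitely many primes.
This lets us handle all primes at once, by averaging.

\begin{theorem}
\label{cosets}
Suppose $p>1$ is rational and $\varepsilon>0$.
There is a finitely supported probability measure $\mu$ on the $\ell_p$-unit circle such that $\mu(z+G)\leq\varepsilon$ for every subgroup $G$ of $\RR^2$ and every $z\notin G$.
\end{theorem}

\begin{proof}
We define finite sets of primes $\{2\}=\Pi_1\subseteq\Pi_2\subseteq\cdots$ and measures $\mu_1,\mu_2,\dots$ recursively.
Given $\Pi_i$, let $\mu_i$ be provided by Proposition~\ref{finite} for $\Pi_i$ and $\varepsilon/2$.
There are finitely many sets $E\subseteq\supp\mu_i$ with $\mu_i(E)>\varepsilon/2$.
None of them is $2$-graded, so all have nonzero index.
Let $\Pi_{i+1}$ consist of $\Pi_i$ together with the prime factors of these indices.

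Fix an integer $I\geq2/\varepsilon$ and let $\mu:=(\mu_1+\cdots+\mu_I)/I$.
Given $z\notin G$, the set $E:=(z+G)\cap\supp\mu$ is $q$-graded for some $q$, by Lemma~\ref{functional}(a).
Suppose $\mu_i(E)>\varepsilon/2$.
As $E\cap\supp\mu_i$ is also $q$-graded, we have $q\in\Pi_{i+1}$, and therefore $\mu_{i'}(E)\leq\varepsilon/2$ for all $i'>i$.
So there is at most one such $i$, and $\mu(E)\leq\varepsilon/2+1/I\leq\varepsilon$.
\end{proof}

In particular, no finite family of cosets avoiding the origin covers $S$.
So the unit distance graph of the $\ell_p$-plane is not a finite union of translation-invariant bipartite graphs.

\bigskip
\section{Distances in colour classes}
\label{distances}

\noindent
It remains to deduce the results on colourings.
The sets of distances that we can treat are those whose exponential sums are small away from finitely many frequencies.

\begin{definition}
Suppose $D_1,D_2,\dots$ are finite nonempty lists of integers, with repetitions allowed and counted.
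For $\theta\in\TT$ put
$$c(\theta):=\limsup_{T\to\infty}\Big|\frac1{|D_T|}\sum_{d\in D_T}\e(d\theta)\Big|.$$
We call $(D_T)$ a {\em Weyl sequence} if $\{\theta:c(\theta)>\delta\}$ is finite for every $\delta>0$.
\end{definition}

\begin{example}
\label{examples}
The following are Weyl sequences.
\begin{enumerate}[(a)]
\item
Any sequence of intervals whose lengths tend to infinity.
Here $c(\theta)=0$ for $\theta\neq0$.
\item
The lists $Q(1),\dots,Q(T)$, for a nonconstant $Q\in\ZZ[t]$.
Indeed, let $c_0$ be the leading coefficient of $Q$.
If $c(\theta)>\delta$ then Fact~\ref{weyl}, applied for arbitrarily large $T$, shows that $kc_0\theta=0$ in $\TT$ for some positive $k\leq C$.
\item
The lists of the first $T$ primes.
By Vinogradov's theorem $c(\theta)=0$ for irrational $\theta$, and by the prime number theorem for progressions $c(h/k)\leq1/\varphi(k)$ when $h$ and $k$ are coprime, $\varphi$ being Euler's function.
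See~\cite{ik} for both.
\end{enumerate}
\end{example}

Recall that $\RR^2$, being abelian, has an {\em invariant mean}: a translation-invariant positive linear functional $\mathfrak m$, defined on all bounded functions, with $\mathfrak m(1)=1$.
We write $\mathfrak m(A)$ for the mean of the indicator function $1_A$.
Let us say that $A\subseteq\RR^2$ {\em misses} the integer $d$ if there are no $z,z'\in A$ with $\|z-z'\|_p=|d|$.

\begin{theorem}
\label{density}
Suppose $p>1$ is rational, and $A\subseteq\RR^2$ satisfies $\mathfrak m(A)>0$ for some invariant mean $\mathfrak m$.
Then, for every Weyl sequence $(D_T)$, the proportion of $d\in D_T$ that $A$ misses tends to $0$.
\end{theorem}

\begin{proof}
Let $\sigma:=\mathfrak m(A)$, and consider
$$\phi(z):=\mathfrak m\big(A\cap(A-z)\big)-\sigma^2.$$
This is the autocorrelation of $1_A-\sigma$ with respect to $\mathfrak m$, so it is positive definite on the discrete group $\RR^2$.
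By Bochner's theorem~\cite[1.4.3]{rudin}, there is a positive measure $\tau$ on the compact group of all homomorphisms $\chi:\RR^2\to\TT$ such that
$$\phi(z)=\int\e(\chi(z))\,d\tau(\chi)\qquad\text{for all }z\in\RR^2.$$
Its total mass is $\phi(0)\leq1$.

Fix $\varepsilon>0$ and let $\mu$ be given by Theorem~\ref{cosets}.
Let $\lambda$ be the measure on $\TT$ that is the image of $\tau\times\mu$ under $(\chi,z)\mapsto\chi(z)$.
For every integer $d$ we then have
\begin{equation}
\label{transform}
\hat\lambda(d):=\int_\TT\e(d\theta)\,d\lambda(\theta)=\int_S\phi(d\cdot z)\,d\mu(z).
\end{equation}
If $\theta\neq0$ then, for each $\chi$, the set $\chi^{-1}(\theta)$ is either empty or a coset of $\ker\chi$ avoiding the origin.
Hence
$$\lambda(\{\theta\})=\int\mu\big(\chi^{-1}(\theta)\big)\,d\tau(\chi)\leq\varepsilon.$$
Let $\lambda_0$ be the restriction of $\lambda$ to $\TT\setminus\{0\}$.
It has total mass at most $1$, and gives mass at most $\varepsilon$ to every point.

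Suppose $A$ misses $d$.
Then $\phi(d\cdot z)=-\sigma^2$ for all $z\in S$, so~(\ref{transform}) gives
$$\hat\lambda_0(d)=-\sigma^2-\lambda(\{0\}).$$
In particular, $|\hat\lambda_0(d)|^2\geq\sigma^4$.
Writing $\pi_T$ for the proportion of $d\in D_T$ that $A$ misses, we conclude that
\begin{eqnarray*}
\sigma^4\pi_T
&\leq&\frac1{|D_T|}\sum_{d\in D_T}|\hat\lambda_0(d)|^2\\
&=&\iint\frac1{|D_T|}\sum_{d\in D_T}\e\big(d(\theta-\theta')\big)\,d\lambda_0(\theta)\,d\lambda_0(\theta').
\end{eqnarray*}
Given $\delta>0$, let $\Theta$ be the finite set $\{\theta:c(\theta)>\delta\}$.
For each $\theta'$ we have $\lambda_0(\theta'+\Theta)\leq\varepsilon|\Theta|$.
As the integrands are bounded by $1$, Fatou's lemma yields
$$\sigma^4\limsup_{T\to\infty}\pi_T\leq\iint c(\theta-\theta')\,d\lambda_0(\theta)\,d\lambda_0(\theta')\leq\delta+\varepsilon|\Theta|.$$
The left-hand side depends on neither $\varepsilon$ nor $\delta$, and $\Theta$ does not depend on $\varepsilon$.
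Letting first $\varepsilon$ and then $\delta$ tend to $0$ completes the proof.
\end{proof}

\begin{corollary}
\label{colour}
Suppose $p>1$ is rational.
Every finite colouring of $\RR^2$ has a colour class $A$ such that:
\begin{enumerate}[(a)]
\item
the integers that $A$ misses have upper Banach density zero;
\item
for every nonconstant $Q\in\ZZ[t]$, the positive integers $t$ for which $A$ misses $Q(t)$ have density zero; and,
\item
the primes that $A$ misses have relative density zero in the primes.
\end{enumerate}
In particular, the odd distance graph of the $\ell_p$-plane has infinite chromatic number.
\end{corollary}

\begin{proof}
Fix an invariant mean.
By finite additivity it is positive on some colour class $A$.
Apply Theorem~\ref{density} to $A$ and the sequences of Example~\ref{examples}.
The odd integers have density $1/2$, so by~(a) some odd integer is the distance between two points of $A$.
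\end{proof}

\begin{remark}
The hypotheses on $p$ entered at two places.
Rationality made the factors $m^b/n^b$ and $1/n^b$ in~(\ref{point}) rational while keeping~(\ref{fermat}) a polynomial equation.
The inequality $a\neq b$ made the sets $B_j^2$ disjoint.
The latter cannot be dispensed with: colouring $(x,y)$ by the parities of $\lfloor x+y\rfloor$ and $\lfloor x-y\rfloor$ avoids all odd $\ell_1$-distances with four colours.
So, among rational $p\geq1$, the odd distance graph is finitely colourable if and only if $p=1$.
\end{remark}

\end{document}
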